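# The critical exponent for complex Ginzburg–Landau equations with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial_tu=e^{i\theta}\Delta u-b|u|^{p-1}u$ on $\mathbb R^d$, with $|\theta|<\pi/2$ and $\operatorname{Re}b>0$. For the heat equation with absorption, all integrable solutions behave like the heat kernel once $p>1+2/d$. We show that this fails for every $\theta\ne0$. For bounded coefficients $b(t,x)$, the exact threshold is $1+4/(d(1+\cos\theta))$, and the same exponent decides whether an isolated initial singularity is removable. For constant coefficients and every $p\in(1+2/d,1+4/d)$, we find equations with Gaussian-localized solutions that decay more slowly than the heat kernel. This range of powers is optimal. When the dispersion is weak, we obtain slow decay for an open set of data. As a by-product, the Cauchy problem with zero datum has nonzero solutions in $C_tL^1_x$, although the nonlinearity is absorbing.

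## 1. Introduction

The complex Ginzburg–Landau equation (CGL) is the amplitude equation for oscillatory instabilities of spatially extended systems. At the onset of the instability the linear growth term vanishes, and one is left with
$$\partial_tu=a\Delta u-bf(u),\qquad f(u)=|u|^{p-1}u,\qquad (t,x)\in(0,\infty)\times\mathbb R^d. \tag{1.1}$$

Throughout, $d\ge1$, $p>1$, and $a=e^{i\theta}$ with $|\theta|<\pi/2$. The coefficient $b$ is *absorbing*: it is a bounded measurable complex function of $(t,x)$ with $\operatorname{Re}b\ge b_0>0$. We write
$$\varepsilon=\cos\theta,\qquad \alpha=\frac1{p-1},\qquad p_F=1+\frac2d,\qquad G_a(t,x)=(4\pi at)^{-d/2}e^{-|x|^2/(4at)}.$$
A *weak solution* on $[t_0,\infty)$ is a distributional solution that belongs to $C_tL^2_x\cap L^2_tH^1_x\cap L^{p+1}_{t,x}$ on every interval $[t_0,T]$. Such solutions exist for all data in $L^2$ by compactness; see [DGL, GV]. They satisfy
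$$\frac{d}{dt}\|u\|_2^2+2\varepsilon\|\nabla u\|_2^2+2\int\operatorname{Re}b\,|u|^{p+1}=0. \tag{1.2}$$
Thus both terms of (1.1) dissipate mass. We are interested in the following two properties.

**(L)** For every weak solution with $u(0)\in L^1\cap L^2$, there is $M\in\mathbb C$ such that $\|u(t)-MG_a(t)\|_1\to0$ and $\|u(t)\|_2=O(t^{-d/4})$ as $t\to\infty$.

**(R)** If $u$ is a weak solution on $[t_0,\infty)$ for every $t_0>0$, and $u(t)\to0$ in $L^2(\{|x|>r\})$ as $t\to0$ for every $r>0$, then $u=0$.

For $a=b=1$, both properties are governed by the Fujita exponent $p_F$. Gmira–Véron [GmV] obtained the linear asymptotics for $p>p_F$. Brezis–Friedman [BF] proved removability for $p\ge p_F$, and Brezis–Peletier–Terman [BPT] constructed a very singular solution for $p<p_F$. These works rely on the comparison principle.

For CGL, small solutions behave linearly when $p>p_F$; see [KO] and the references there. Hayashi–Kaikina–Naumkin [HKN1, HKN2] described small solutions for $p$ equal to or slightly below $p_F$, under a sign condition on $(a,b)$. Large data have been treated under restrictions on the coefficients; see [HKNS]. Kusaba–Ozawa [KO] derived higher-order expansions for $p>p_F$, *assuming* that the solution decays at the linear rate. They note that this assumption holds for small data, and for large data in the case of the real equation with absorption.

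Whether absorption forces linear decay for all $p>p_F$ has, to our knowledge, remained open. We show that it does not, and that the correct exponent is
$$p_\theta:=1+\frac{4}{d(1+\cos\theta)}.$$
As $|\theta|$ goes from $0$ to $\pi/2$, it increases from $p_F$ to the mass-critical exponent $1+4/d$.

**Theorem 1.1** (Linear behavior and removability). *Let $p\ge p_\theta$ and let $b$ be absorbing. Then (R) holds. If moreover $p>p_F$, which is automatic for $\theta\neq0$, then (L) holds. If in addition $p<1+4/d$, the solutions in (L) satisfy $\|u(t)\|_\infty=O(t^{-d/2})$.*

By a *very singular solution* we mean a solution of the form
$$u(t,x)=t^{-\alpha-i\omega}Q(x/\sqrt t),\qquad \omega\in\mathbb R,\quad Q\ne0,\quad |Q(y)|\le Ce^{-c|y|^2}. \tag{1.3}$$
Such a solution violates (R), and $\|u(t)\|_r=t^{d/(2r)-\alpha}\|Q\|_r$. If $p>p_F$, its $L^1$ norm tends to infinity with $t$. Hence $u(1+t)$ violates (L), for the correspondingly shifted coefficient.

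**Theorem 1.2** (Optimality of $p_\theta$). *Let $\theta\ne0$ and $1<p<p_\theta$. There is a smooth absorbing coefficient of the form $b=\mathsf b(x/\sqrt t)$ for which (1.1) has a very singular solution.*

Our main result shows that the phenomenon occurs with constant coefficients. Let $X$ be the Banach space of measurable functions with
$$\|F\|_X=\|F/g\|_\infty<\infty,\qquad g(y)=e^{-\varepsilon|y|^2/8},$$
and set
$$\lambda_d=\int_0^{4/(d+2)^2}\frac{(1-r)^{-d/2}-1}{r}\,dr,\qquad \gamma_d=\frac{2d}{(d+2)^2\lambda_d}.$$
By the mean value theorem, $(1-4/(d+2)^2)^{1+d/2}\le\gamma_d<1$, so $\gamma_d\to1$ as $d\to\infty$. For example, $\gamma_2=1/(4\log\frac43)\approx0.87$.

**Theorem 1.3** (Slow solutions for constant coefficients). *Let $a=e^{i\theta}$ and $b=e^{-i\varphi}$, with $\theta,\varphi\in(0,\pi/2)$.*

*(i)* **Arbitrary dispersion.** *Assume*
$$\varphi+\frac d2\arg\Big(1+\frac2d\,a\cos\theta\Big)>\frac\pi2. \tag{1.4}$$
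*Then (1.1) has a very singular solution for every $p>p_F$ sufficiently close to $p_F$.*

*(ii)* **Weak dispersion.** *For every $\gamma\in(0,\gamma_d)$ there are $\theta_0,c>0$ with the following property. If*
$$\theta\le\theta_0,\qquad \cos\varphi\le c\,\theta,\qquad p_F\le p\le p_F+\gamma(p_\theta-p_F),$$
*then every datum in a nonempty open subset of $X$ generates a global solution with*
$$\|u(t)\|_r\asymp(1+t)^{d/(2r)-\alpha}\qquad(t\ge0,\ 1\le r\le\infty).$$

*(iii)* **Strong dispersion.** *For every $p\in[p_F,1+4/d)$ there is $\varepsilon_0>0$ such that (1.1) has a very singular solution whenever $\cos\theta\le\varepsilon_0$ and $\cos\varphi\le\sqrt{\cos\theta}$.*

For every $\theta\in(0,\pi/2)$, condition (1.4) holds on an interval of values of $\varphi$. Negative $\theta$ are covered by complex conjugation. Together with Theorem 1.1, this gives the following.

**Corollary 1.4.** *Consider constant coefficients with $\operatorname{Re}b>0$.*

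1. *For given $\theta$, property (L) holds for all $b$ and all $p>p_F$ if and only if $\theta=0$.*
2. *For given $p>p_F$, property (L) holds for all $\theta$ and all $b$ if and only if $p\ge1+4/d$.*

We add two remarks, on uniqueness and on the scope of the results.

**Remark 1** (Non-uniqueness). If $p>p_F$, the solution (1.3) belongs to $C([0,\infty);L^r)$ for $1\le r<d(p-1)/2$. It vanishes at $t=0$, and $f(u)\in L^1((0,T)\times\mathbb R^d)$ for every $T$. It is therefore a nonzero mild solution with zero datum. By Theorem 1.3 (iii), this occurs in every $L^r$ with $1\le r<2$, for suitable $p$ and constant $a,b$. For a source term, the corresponding fact is due to Haraux–Weissler [HW]. The non-uniqueness of Dahne–Šverák [DS] is of a different kind: it concerns the mass-supercritical cubic equation in three dimensions and profiles with algebraic tails.

**Remark 2** (Scope). Take the supremum of the powers for which (L) fails for some constant $b$. For fixed $\theta\ne0$, we show that it lies in $(p_F,p_\theta]$, but we do not compute it. Parts (ii) and (iii) show that $p_\theta$ is nearly attained at both ends of the range of $\theta$. Our constant-coefficient examples have $\operatorname{Im}a\cdot\operatorname{Im}b<0$. We do not decide the range $p_F<p<p_\theta$ for the opposite sign.

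### 1.1. Methodology

In place of the comparison principle, we use a weighted form of (1.2). If $h>0$ solves the *real* heat equation, then $\int|u|^2h^{-\cos\theta}$ is nonincreasing. For $\theta=0$ this is a relative entropy inequality of the type considered in [MMP]. It is a pointwise-weighted form of the known dissipativity of $a\Delta$ in $L^q$ for $q=2/(1+\cos\theta)$; see [LP, DGL, OY]. Indeed, $p_\theta=1+2q/d$. The weight lets us treat the endpoint and all weak solutions. For (R), we combine it with a cutoff argument in the manner of [BF].

The gradient term in this identity vanishes for $u=h^{(1+\bar a)/2}$. We prove Theorem 1.2 by joining this function to a Gaussian tail. Self-similar solutions with designed complex coefficients were used by Mooney [Mo] to test the sharpness of other parabolic estimates.

For Theorem 1.3 (i) and (ii), we split the solution into its mass, which obeys a scalar equation, and an exponentially damped fluctuation. Splittings of this kind appear in [HKN1, GW] and, for CGL on compact manifolds, in [CLSZ]. Bifurcation of very singular solutions from a linear eigenfunction appears in [GaW]. Condition (1.4) is the reverse of the sign condition in [HKN1]. Under it, the nonlinearity increases $|\int u|$ while decreasing $\int|u|^2$. Part (iii) perturbs the ground state of the focusing Schrödinger equation. This perturbation is singular, and we compensate polynomial resolvent losses by the exponential decay of the ground state.

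**Layout.** Section 2 proves Theorem 1.1, Section 3 proves Theorem 1.2, and Section 4 proves Theorem 1.3.

**Notations.** We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^d)$, and $A\asymp B$ when $A/B$ lies between two positive constants. The function $G_1$ is the real heat kernel. Derivatives of $f$ are taken in the real sense.

## 2. Weighted mass dissipation and the linear regime

In this section we derive the weighted identity and prove Theorem 1.1. Note that $p\ge p_\theta$ is equivalent to $\alpha\le(1+\varepsilon)d/4$.

### 2.1. The weighted identity

**Proposition 2.1.** *Let $u$ be a weak solution. Let $h$ solve $\partial_th=\Delta h$, have bounded derivatives, and be bounded above and below by positive constants. Let $\zeta\ge0$ be a bounded $C^1$ function with bounded derivatives. Set*
$$v=\frac{\nabla h}{h},\qquad D=\nabla u-\frac{1+\bar a}{2}\,uv.$$
*Then*
$$\begin{aligned}\frac d{dt}\int\zeta|u|^2h^{-\varepsilon}&+2\int\zeta\big(\varepsilon|D|^2+\operatorname{Re}b\,|u|^{p+1}\big)h^{-\varepsilon}\\&=\int\Big(|u|^2(\partial_t\zeta-v\cdot\nabla\zeta)-2\operatorname{Re}(a\bar uD)\cdot\nabla\zeta\Big)h^{-\varepsilon}.\end{aligned} \tag{2.1}$$

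*Proof.* Let $\rho=\zeta h^{-\varepsilon}$. Since $u\in L^2_tH^1_x\cap L^{p+1}_{t,x}$ and $\partial_tu\in L^2_tH^{-1}_x+L^{(p+1)/p}_{t,x}$, mollification justifies testing with $\rho\bar u$. This gives
$$\frac d{dt}\int\rho|u|^2=\int\Big(\partial_t\rho\,|u|^2-2\varepsilon\rho|\nabla u|^2-2\operatorname{Re}(a\bar u\nabla u)\cdot\nabla\rho-2\rho\operatorname{Re}b\,|u|^{p+1}\Big).$$
Here $\nabla\rho=h^{-\varepsilon}(\nabla\zeta-\varepsilon\zeta v)$. The contribution of $\partial_th$ is
$$-\varepsilon\int\zeta|u|^2h^{-1-\varepsilon}\Delta h=\varepsilon\int\Big(|u|^2v\cdot\nabla\zeta+2\zeta\operatorname{Re}(\bar u\nabla u)\cdot v-(1+\varepsilon)\zeta|u|^2|v|^2\Big)h^{-\varepsilon}.$$
We obtain (2.1) by inserting the identities
$$|D|^2=|\nabla u|^2-\operatorname{Re}\big((1+a)\bar u\nabla u\big)\cdot v+\tfrac{1+\varepsilon}2|u|^2|v|^2,$$
$$\operatorname{Re}(a\bar u\nabla u)=\operatorname{Re}(a\bar uD)+\tfrac{1+\varepsilon}2|u|^2v.\qquad\square$$

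### 2.2. Decay of the scale-invariant mass

**Lemma 2.2.** *Let $p\ge p_\theta$, and let $u$ be a weak solution with datum $u_0\in L^1\cap L^2$. Then*
$$E(t):=t^{\alpha-d/4}\|u(t)\|_2\to0\qquad\text{as }t\to\infty.$$

*Proof.* We may assume $u_0\neq0$. Let $q=2/(1+\varepsilon)$ and $H(t)=e^{t\Delta}|u_0|^q$. Apply (2.1) with $\zeta=1$ and $h=H(t+\tau)+\delta$. Let $\tau\to0$ and then $\delta\to0$. Since $2-q\varepsilon=q$, Fatou's lemma gives
$$\int|u(t)|^2H(t)^{-\varepsilon}+2b_0\int_0^t\!\!\int|u|^{p+1}H^{-\varepsilon}\le\|u_0\|_q^q. \tag{2.2}$$
As $H\le Ct^{-d/2}$, we get $\|u(t)\|_2\le Ct^{-\varepsilon d/4}$. This proves the lemma for $p>p_\theta$.

Suppose $p=p_\theta$, so that $E(t)^2=t^{\varepsilon d/2}\|u(t)\|_2^2$. We have $\|H(t)-\|u_0\|_q^qG_1(t)\|_\infty=o(t^{-d/2})$. Hence (2.2) gives, for every $R>0$,
$$\limsup_{t\to\infty}\ t^{\varepsilon d/2}\int_{|x|>R\sqrt t}|u|^2\le Ce^{-\varepsilon R^2/4}.$$
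For $I_R(t)=t^{\varepsilon d/2}\int_{|x|\le R\sqrt t}|u|^2$, Hölder's inequality and $(1+\varepsilon)d(p-1)=4$ give
$$I_R(t)^{(p+1)/2}\le C_R\,t^{1+\varepsilon d/2}\|u(t)\|_{p+1}^{p+1}.$$
By (2.2), $\int_1^\infty I_R^{(p+1)/2}\,dt/t<\infty$, so $\inf_{[t/2,t]}I_R\to0$. By (1.2), $E(t)\le CE(s)$ for $s\in[t/2,t]$. Therefore $\limsup E^2\le Ce^{-\varepsilon R^2/4}$ for every $R$. $\square$

### 2.3. Asymptotic profile

*Proof of (L) in Theorem 1.1.* Let $A(t)=\sup_{s\le t}\|u(s)\|_1$. We first check that $A(t)$ is finite. For $0<\kappa\le1$ and $t\le T$, convolution with $G_a(t)$ is bounded on $L^1(e^{-\kappa|x|}dx)$, uniformly in $\kappa$ and $t$. Since $|f(u)|\le|u|+|u|^{p+1}$, Duhamel's formula and Grönwall's inequality bound $u$ in that space, uniformly in $\kappa$. Now let $\kappa\to0$.

Duhamel's formula also gives
$$A(t)\le C\|u_0\|_1+C\int_0^t\|u\|_p^p\,ds, \tag{2.3}$$
while Nash's inequality and (1.2) give
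$$\|u(t)\|_2\le CA(t)\,t^{-d/4}. \tag{2.4}$$
In particular, $\|u(t)\|_2^2\le CA(t)E(t)t^{-\alpha}$. Use $\|u\|_p^p\le\|u\|_1^{1/p}\big(\|u\|_{p+1}^{p+1}\big)^{(p-1)/p}$, Hölder's inequality in time, and (1.2). We obtain
$$\int_t^{2t}\|u\|_p^p\,ds\le CA(2t)^{1/p}\,t^{1/p}\,\|u(t)\|_2^{2(p-1)/p}\le CA(2t)E(t)^{(p-1)/p}. \tag{2.5}$$
Let $e_j=CE(2^j)^{(p-1)/p}$, which tends to zero by Lemma 2.2. By (2.3) and (2.5),
$$A(2^n)\le B_n:=C_0+\sum_{j=0}^{n-1}e_jA(2^{j+1}).$$
Thus $B_{n+1}\le B_n/(1-e_n)$ for large $n$, and $B_n\le C_\eta2^{\eta n}$ for every $\eta>0$. By (2.4), $E(2^n)\le C_\eta2^{n(\alpha-d/2+\eta)}$. Since $\alpha<d/2$, it follows that $\sum e_n<\infty$. Hence $(B_n)$ is bounded.

We conclude that $A$ is bounded, that $\|u(t)\|_2\le Ct^{-d/4}$, and that $f(u)\in L^1((0,\infty)\times\mathbb R^d)$. For $F\in L^1$ and fixed $s$, we have $\|G_a(t-s)*F-(\int F)G_a(t)\|_1\to0$. Dominated convergence in Duhamel's formula now gives (L), with
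$$M=\int u_0-\int_0^\infty\!\!\int bf(u).$$

Finally, let $p<1+4/d$. For $\lambda\ge1$, the function $u_\lambda=\lambda^du(\lambda^2t,\lambda x)$ solves (1.1) with a coefficient bounded by $\|b\|_\infty$. On the time interval $[\frac12,1]$ it is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, uniformly in $\lambda$. Hence it is bounded in $L^{r_0}_{t,x}$, where $r_0=2+4/d>p$.

On bounded time intervals, the Duhamel operator maps $L^{r/p}_{t,x}$ into $L^{\tilde r}_{t,x}$ if $0\le p/r-1/\tilde r<2/(d+2)$. Since $(p-1)/r_0<2/(d+2)$, we can lower $1/r$ by a fixed amount at each step, restarting at slightly later times. After finitely many steps, $\|u_\lambda(1)\|_\infty\le C$. This is the stated $L^\infty$ decay. $\square$

### 2.4. Removability of the initial singularity

*Proof of (R) in Theorem 1.1.* Let $0<\tau\le1$ and $h=G_1(t+\tau)+\delta$. Choose a smooth function $\eta_0$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
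$$\eta=\eta_0\Big(\frac{t+|x|^2}{\tau}\Big),\qquad \zeta=\eta^n,\qquad n=\frac{2(p+1)}{p-1},\qquad \Sigma_\tau=\{t>0:\ \tau\le t+|x|^2\le2\tau\}.$$
On $\Sigma_\tau$ we have $|v|\le C\tau^{-1/2}$ and $h\ge c\tau^{-d/2}$. By Young's inequality, the right side of (2.1) is at most
$$\varepsilon\int\zeta|D|^2h^{-\varepsilon}+C\tau^{-1}\int1_{\Sigma_\tau}\big(\zeta|u|^{p+1}\big)^{2/(p+1)}h^{-\varepsilon}.$$
Integrate over $(t_1,T)$ with $T\ge2$, and apply Hölder's inequality to the last term. The resulting power of $\tau$ is
$$\frac{p-1}{p+1}\Big(\frac{(1+\varepsilon)d}{2}-2\alpha\Big)\ge0.$$
The boundary term at $t_1$ tends to zero as $t_1\to0$, by the hypothesis of (R). Young's inequality therefore bounds $\iint\zeta|u|^{p+1}h^{-\varepsilon}$ uniformly. Letting $t_1\to0$ and then $\delta\to0$, we obtain
$$\int_0^T\!\!\int\zeta|u|^{p+1}G_1(t+\tau)^{-\varepsilon}\le CJ_\tau^{2/(p+1)}\le C,\qquad J_\tau:=\iint_{\Sigma_\tau}\zeta|u|^{p+1}G_1(t+\tau)^{-\varepsilon}. \tag{2.6}$$
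By Fatou's lemma, $|u|^{p+1}G_1^{-\varepsilon}$ is integrable on $(0,T)\times\mathbb R^d$. On $\Sigma_\tau$ we have $G_1(t,x)\le CG_1(t+\tau,x)$, so $J_\tau\to0$ as $\tau\to0$. A second application of Fatou's lemma in (2.6) gives $u=0$. This completes the proof of Theorem 1.1. $\square$

## 3. Optimality of the exponent $p_\theta$

In this section we prove Theorem 1.2. Let $\varsigma=\alpha-(1+\varepsilon)d/4$, which is positive because $p<p_\theta$. We take $\omega=0$ and
$$Q(y)=\exp\Big(-\int_0^rsk(s)\,ds\Big),\qquad r=|y|.$$
Then (1.3) solves (1.1) with $\mathsf b=W[k]/|Q|^{p-1}$, where
$$W[k]=\frac{a\Delta Q+\frac12y\cdot\nabla Q+\alpha Q}{Q}=r^2\Big(ak^2-\frac k2\Big)-a(dk+rk')+\alpha.$$
We construct $k$ in three steps.

**Step 1: The core.** For the constant $k_0=(1+\bar a)/4$, the number $ak_0^2-k_0/2=(a-\bar a)/16$ is purely imaginary. Hence $\operatorname{Re}W[k_0]=\varsigma$.

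**Step 2: The tail.** Let $\mu_0=\alpha-d/2$ and $R<R_1$. Choose a smooth function $w:[R,\infty)\to(0,\varsigma]$ such that $w=\varsigma$ on $[R,R_1]$ and
$$w(r)=\big(r^{2\mu_0}e^{-\varepsilon r^2/4}\big)^{p-1}\quad\text{for large }r.$$
For $k_\infty=\bar a/2+\ell/r^2$, the equation $W[k_\infty]=w$ reads
$$\ell'=\frac{\bar ar}2\ell+\bar ar(\mu_0-w)+\frac{\ell^2-(d-2)\ell}{r}.$$
It is satisfied by any bounded solution of
$$\ell(r)=-2\mu_0+\int_r^\infty e^{-\bar a(s^2-r^2)/4}\Big(\bar asw-\frac{\ell^2-(d-2)\ell}{s}\Big)ds. \tag{3.1}$$
We have $\int_r^\infty se^{-\varepsilon(s^2-r^2)/4}ds=2/\varepsilon$. So for $R$ large, independently of $R_1$, the right side of (3.1) is a contraction on the ball of radius $2|\mu_0|+2\varsigma/\varepsilon+1$ in $L^\infty(R,\infty)$. Its fixed point is smooth, and (3.1) shows that $\ell=-2\mu_0+O(r^{-2})$ as $r\to\infty$.

**Step 3: Gluing.** Let $j=k_\infty-k_0=(\bar a-1)/4+O(R^{-2})$. Since $a(\bar a-1)^2=2\varepsilon-2<0$, we can fix $R$ so large that $\operatorname{Re}(aj^2)\le0$ and $|j|\le1$ on $[R,\infty)$. Next take $R_1$ so large that there is a smooth function $\chi$ with
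$$\chi=0\text{ on }[0,R+1],\qquad \chi=1\text{ on }[R_1,\infty),\qquad 0\le r\chi'\le\varsigma/2.$$
For $k=k_0+\chi j$ we have
$$W[k]=(1-\chi)W[k_0]+\chi w-\chi(1-\chi)ar^2j^2-ar\chi'j.$$
Therefore $\operatorname{Re}W[k]\ge\varsigma/2$ on $[0,R_1]$, and $W[k]=w>0$ beyond $R_1$. Moreover $Q$ does not vanish, and $|Q|\asymp r^{2\mu_0}e^{-\varepsilon r^2/4}$ for large $r$. By the choice of $w$, the function $\mathsf b$ is smooth and bounded, and $\inf\operatorname{Re}\mathsf b>0$. This completes the proof of Theorem 1.2. $\square$

## 4. Slow solutions for constant coefficients

From now on $a=e^{i\theta}$ with $\theta\in(0,\pi/2)$, and $b$ is constant. We first record estimates in similarity variables, keeping track of their dependence on $\varepsilon$. We then prove the three parts of Theorem 1.3.

### 4.1. Linear estimates in similarity variables

Let
$$L=a\Delta+\tfrac12y\cdot\nabla+\tfrac d2,\qquad G=G_a(1,\cdot),\qquad \Pi F=\Big(\int F\Big)G.$$
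The function (1.3) solves (1.1) if and only if
$$(L+\mu)Q=bf(Q),\qquad \mu=\alpha-\tfrac d2+i\omega. \tag{4.1}$$
Interior estimates on balls of radius $(1+|y|)^{-1}$ show that a solution $Q\in X$ is of class $C^2$, with $|\nabla Q|\le C(1+|y|)g$. It therefore suffices to solve (4.1) in $X\setminus\{0\}$.

The solution operator of $\partial_sV=LV$ is
$$S(s)F(y)=\int G_a\big(1-e^{-s},\,y-e^{-s/2}y'\big)F(y')\,dy'.$$
It preserves integrals and fixes $G$.

**Lemma 4.1.** *With $C$ depending only on $d$,*
$$\|S(s)\|_{X\to X}+\|\Pi\|_{X\to X}\le C\varepsilon^{-d/2},\qquad \|S(s)(1-\Pi)\|_{X\to X}\le C\varepsilon^{-d-1}e^{-s/2}.$$
*The operator $\mathcal R_\mu=-\int_0^\infty e^{\mu s}S(s)(1-\Pi)\,ds$ is holomorphic for $\operatorname{Re}\mu<\frac12$, and $(L+\mu)\mathcal R_\mu=1-\Pi$. If $\operatorname{Re}\mu\le0$ and $\mu\neq0$, then for every $F\in X$ the equation $(L+\mu)Q=F$ has exactly one solution in $X$, namely $\mu^{-1}\Pi F+\mathcal R_\mu F$.*

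*Proof.* The bound for $\Pi$ is immediate. A Gaussian integration gives
$$|S(s)F|\le\|F\|_X\Big(\frac{2}{\varepsilon(1+e^{-s})}\Big)^{d/2}\exp\Big(-\frac{\varepsilon|y|^2}{4(1+e^{-s})}\Big)\le(2/\varepsilon)^{d/2}\|F\|_X\,g.$$
Now let $s\ge3$ and $\int F=0$. We may subtract $G_a(1-e^{-s},y)$ from the kernel. We have
$$|\nabla G_a(1-e^{-s},z)|\le C\varepsilon^{-1/2}e^{-\varepsilon|z|^2/6},\qquad |y-z|^2\ge\tfrac34|y|^2-3|z|^2.$$
By the mean value theorem, the modified kernel is bounded by $C\varepsilon^{-1/2}e^{-s/2}|y'|\,e^{\varepsilon|y'|^2/32}g(y)$. Integration against $g(y')$ gives
$$\|S(s)F\|_X\le C\varepsilon^{-(d+2)/2}e^{-s/2}\|F\|_X.$$
This proves the estimates. The formulas for $\mathcal R_\mu$ follow by differentiating $e^{\mu s}S(s)(1-\Pi)F$ in $s$.

Finally, suppose that $(L+\mu)Q=0$ with $Q\in X$. Uniqueness of bounded solutions of $\partial_t-a\Delta$ gives $S(s)Q=e^{-\mu s}Q$. Integrating, we get $\int Q=0$. The decay estimate then forces $Q=0$. $\square$

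Since $f(g\phi)=g^pf(\phi)$, the map $f:X\to X$ is of class $C^1$. Together with its derivative, it depends continuously on $p$. Set $N(\psi)=\int f(G+\psi)$. A Gaussian integration gives
$$N(0)=(4\pi)^{-d(p-1)/2}\big(1+(p-1)a\varepsilon\big)^{-d/2}. \tag{4.2}$$

### 4.2. Bifurcation from the Gaussian

*Proof of Theorem 1.3 (i).* The second term in (1.4) lies in $(0,\frac12)$. By (4.2), condition (1.4) therefore means that $\operatorname{Re}(bN(0))<0$ at $p=p_F$.

For $\nu>0$, the function $Q=\nu^\alpha(G+\psi)$ solves (4.1) provided that
$$\psi=b\nu\,\mathcal R_\mu f(G+\psi),\qquad \alpha-\tfrac d2+i\omega=b\nu N(\psi). \tag{4.3}$$
We regard (4.3) as a system for $(\psi,\nu,\omega)\in X\times\mathbb R^2$, with parameter $p$. At $p=p_F$ it has the solution $(0,0,0)$. The linearization there is
$$(\dot\psi,\dot\nu,\dot\omega)\mapsto\big(\dot\psi-b\dot\nu\,\mathcal R_0f(G),\ i\dot\omega-bN(0)\dot\nu\big),$$
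which is invertible because $\operatorname{Re}(bN(0))\ne0$. The implicit function theorem gives a small solution for $p$ near $p_F$. For $p>p_F$, the real part of the second equation gives
$$\nu=\frac{\alpha-d/2}{\operatorname{Re}(bN(\psi))}>0.$$
Since $\int\psi=0$, the profile $Q$ is nonzero. $\square$

### 4.3. An open set of slow solutions for weak dispersion

*Proof of Theorem 1.3 (ii).* The constants in this proof are uniform for small $\theta$ and $c\le1$, and $o(1)$ refers to $\theta\to0$. Let $\sigma=d/2-\alpha$. The hypothesis on $p$ gives
$$0\le\sigma\le(\gamma+o(1))\,\frac{d\theta^2}{8},\qquad p-p_F=O(\theta^2). \tag{4.4}$$
The function $V(s,y)=e^{\alpha s}u(e^s-1,e^{s/2}y)$ solves $\partial_sV=LV-\sigma V-bf(V)$. By Lemma 4.1 and the contraction principle, this equation is locally solvable in $X$, and the solution continues as long as $\|V\|_X$ stays bounded.

Write $V=m(G+\psi)$ with $m=\int V$, and put $\nu=|m|^{p-1}$. As long as $m\neq0$,
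$$\frac{m'}{m}=-\sigma-b\nu N(\psi),\qquad \partial_s\psi=L\psi-b\nu\big[f(G+\psi)-N(\psi)(G+\psi)\big]. \tag{4.5}$$
Both $\psi$ and the bracket have integral zero. Set
$$c_0=(4\pi)^{-1}\Big(1+\frac2d\Big)^{-d/2},\qquad \xi=\frac{c_0\nu}{\theta},\qquad \xi_*=\frac{d}{2(d+2)\lambda_d},\qquad \psi_1=\mathcal R_0f(G).$$
We take data in the nonempty open subset of $X$ defined by
$$\xi_*<\xi(0)<3\xi_*,\qquad \|\psi(0)-b\nu(0)\psi_1\|_X<\theta^2.$$
We show that $\xi$ never leaves $(\xi_*,3\xi_*)$. Consider an interval $[0,s_1]$ on which $\xi\in[\xi_*,3\xi_*]$.

**Step 1: The fluctuation.** Duhamel's formula and Lemma 4.1 give
$$\|\psi(s)\|_X\le C\theta e^{-s/2}+C\theta\int_0^se^{-(s-s')/2}\big(1+\|\psi(s')\|_X\big)^{p+1}ds'.$$
The right side is continuous in $s$, so a continuity argument yields $\|\psi\|_X\le C\theta$. By (4.5), it follows that $|\nu'|\le C\theta^2$, and that the bracket equals $(1-\Pi)f(G)+O(\theta)$ in $X$. We insert these bounds in Duhamel's formula and use
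$$-\int_0^sS(s')(1-\Pi)f(G)\,ds'=\psi_1-S(s)\psi_1.$$
The result is
$$\psi(s)=b\nu(s)\psi_1+O(\theta^2)\quad\text{in }X. \tag{4.6}$$

**Step 2: The mass.** By (4.2) and (4.4), $N(0)=c_0\big(1-\frac{id}{d+2}\theta\big)+O(\theta^2)$. Hence
$$\operatorname{Re}(bN(0))=c_0\Big(\cos\varphi-\frac{d\,\theta}{d+2}\Big)+O(\theta^2). \tag{4.7}$$
By (4.6) and the uniform continuity of $Df$ on bounded sets,
$$N(\psi)=N(0)+\nu\int Df(G)[b\psi_1]+o(\theta).$$
As $\theta\to0$, we have $b\to-i$ and $p\to p_F$. The functions $G$ and $\psi_1$ converge pointwise, under a fixed Gaussian bound, to real functions $G^0$ and $\psi_1^0$. For real $z$ we have $Df(G^0)[-iz]=-i(G^0)^{2/d}z$. Consequently,
$$-b\int Df(G)[b\psi_1]\longrightarrow\int(G^0)^{2/d}\psi_1^0.$$
For $a=1$, another Gaussian integration gives
$$\int(G^0)^{2/d}\,S(s)(1-\Pi)(G^0)^{1+2/d}=c_0^2\Big[\Big(1-\frac{4e^{-s}}{(d+2)^2}\Big)^{-d/2}-1\Big].$$
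Integrating in $s$, we find $\int(G^0)^{2/d}\psi_1^0=-c_0^2\lambda_d$. Together with (4.5) and (4.7), this yields
$$\frac1{\theta^2}\frac{d}{ds}\log|m|=-\frac{\sigma}{\theta^2}+\Big(\frac d{d+2}-\frac{\cos\varphi}{\theta}\Big)\xi-\lambda_d\xi^2+o(1). \tag{4.8}$$

**Step 3: Trapping.** At $\xi=\xi_*$, the right side of (4.8) is at least
$$\frac d8(\gamma_d-\gamma)-c\,\xi_*+o(1).$$
This is positive if $c$ and $\theta_0$ are small. At $\xi=3\xi_*$, the right side is at most $-3\lambda_d\xi_*^2+o(1)$, which is negative. So $\xi$ cannot reach either endpoint.

The solution is therefore global, $|m|$ stays between two positive constants, and $\|\psi\|_X\le C\theta$. Thus $\|V(s)\|_r$ stays between two positive constants for $1\le r\le\infty$. This is the assertion. $\square$

### 4.4. Perturbation of the ground state for strong dispersion

Fix $p\in[p_F,1+4/d)$. Let $U$ be the positive radial solution of $-\Delta U+U=U^p$. We use the following classical facts [Kw, We]:

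- $U\le Ce^{-|x|/2}$.
- The kernel of $L_-=1-\Delta-U^{p-1}$ in $H^2$ is spanned by $U$.
- The operator $L_+=1-\Delta-pU^{p-1}$ is injective on radial functions in $H^2$.

For $d=1$, radial means even.

Let $0<\hbar\le\varepsilon^{1/3}$. All limits below are taken as $\varepsilon\to0$, uniformly in $\hbar$. We set $\omega=-1/\hbar$ and use the variable $x=y/\sqrt\hbar$, so that $g=e^{-\varepsilon\hbar|x|^2/8}$. Equation (4.1) becomes
$$\mathcal PQ=\beta f(Q),\qquad b=-a\beta/\hbar, \tag{4.9}$$
where
$$\mathcal P=-\bar a\hbar(L+\mu)=1-\Delta+B,\qquad B=i\bar a-1-\bar a\hbar\alpha-\frac{\bar a\hbar}2\,x\cdot\nabla.$$
By Lemma 4.1 and $\varepsilon\ge\hbar^3$,
$$\|\mathcal P^{-1}\|_{X\to X}\le C\hbar^{-3d-4}. \tag{4.10}$$
To absorb this loss, we introduce
$$R=\hbar^{-1/2},\qquad \delta=e^{-R/8},\qquad w_0=e^{-|x|/2},\qquad w=(w_0+\delta)g.$$
Let $K=(1-\Delta)^{-1}$, and let $Z$ be the space of bounded measurable radial functions. On $Z$, define
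$$TF=w^{-1}\mathcal P^{-1}(w^pF),\qquad T_0F=w_0^{-1}K(w_0^pF).$$

**Lemma 4.2.** *The operator $T_0$ is compact on $Z$, and $\|T-T_0\|_{Z\to Z}\to0$.*

*Proof.* Let $\kappa=\min\{p/2,3/4\}\in(\frac12,1)$ and $Y=e^{-\kappa|x|}L^\infty$. The operators $K$ and $\nabla K$ are bounded on $Y$ and on $L^\infty$. For $\|F\|_\infty\le1$, it follows that
$$|T_0F|+|\nabla T_0F|\le Ce^{-(\kappa-1/2)|x|}.$$
This proves compactness.

Split $w^pF=F_1+F_2$, where $F_1$ is the restriction to $|x|\le R/4$. Since $w_0\ge\delta$ exactly on that ball,
$$\|F_1\|_Y\le C,\qquad \|F_2\|_X\le(2\delta)^p,\qquad \|F_1-w_0^pF\|_\infty\to0,$$
uniformly in $F$. The operator $B_R=1_{\{|x|\le R\}}B$ satisfies $\|B_RK\|_{Y\to Y}\le C(\varepsilon+\hbar^{1/2})$. We may therefore define $V=K(1+B_RK)^{-1}F_1$. It satisfies
$$\mathcal PV=F_1\ \text{ on }\{|x|<R\},\qquad \|V\|_Y+\|\nabla V\|_Y\le C,\qquad \|V-K(w_0^pF)\|_\infty\to0.$$

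Let $\chi$ be a smooth radial cutoff at scale $R$, equal to $1$ for $|x|\le R/2$ and supported in $|x|<R$. Then $\mathcal P(\chi V)=F_1+F_3$, where $F_3$ is supported in $R/2\le|x|\le R$. As $g\ge e^{-1/8}$ on $|x|\le R$, we have $\|F_3\|_X\le Ce^{-\kappa R/2}\le C\delta^2$. By the uniqueness in Lemma 4.1,
$$\mathcal P^{-1}(w^pF)=\chi V+\mathcal P^{-1}(F_2-F_3).$$
By (4.10), the last term is bounded by $C\hbar^{-3d-4}\delta^{\min\{p,2\}}g=o(1)\,w$.

Finally, both $\chi V/w$ and $T_0F$ are bounded by $Ce^{-(\kappa-1/2)|x|}$. Their difference tends to zero on compact sets, uniformly in $F$. Hence it tends to zero in $L^\infty$. $\square$

*Proof of Theorem 1.3 (iii).* We first treat $\beta$ as an unknown, and then adjust $\hbar$.

**Step 1: Existence of a profile.** Let $\phi_0=U/w_0\in Z$. The function $Q=w\phi$ solves (4.9) if $(\phi,\beta)\in Z\times\mathbb C$ solves
$$\phi-\beta Tf(\phi)=0,\qquad \int(\phi-\phi_0)w_0=0. \tag{4.11}$$
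The left sides are $C^1$ functions of $(\phi,\beta,T)$, and they vanish at $(\phi_0,1,T_0)$. By Lemma 4.2, their derivative in $(\phi,\beta)$ at this point is a compact perturbation of the identity.

Let $(\dot\phi,\dot\beta)$ lie in its kernel, and write $w_0\dot\phi=v_1+iv_2$ and $\dot\beta=\beta_1+i\beta_2$. Then
$$L_+v_1=\beta_1U^p,\qquad L_-v_2=\beta_2U^p,\qquad \int v_1=\int v_2=0.$$
Pairing the second equation with $U$ gives $\beta_2=0$. So $v_2$ is a multiple of $U$, and hence $v_2=0$. Since $L_+U=-(p-1)U^p$, the first equation gives $v_1=-\beta_1U/(p-1)$. Hence $\beta_1=0$ and $v_1=0$.

The derivative is therefore invertible. By the implicit function theorem and Lemma 4.2, for small $\varepsilon$ the system (4.11) has exactly one solution in a fixed closed ball around $(\phi_0,1)$. This solution tends to $(\phi_0,1)$ as $\varepsilon\to0$.

For fixed $\varepsilon$, the number $\beta$ depends continuously on $\hbar$. Indeed, let $\hbar_n\to\hbar>0$. By interior estimates, a subsequence of $(Q_n,\beta_n)$ converges locally uniformly to a solution of (4.9). By the uniqueness in Lemma 4.1, the limit solves (4.11). It lies in the same closed ball, so it is the solution belonging to $\hbar$.

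**Step 2: The sign of the nonlinear coefficient.** We have $\|(1+|x|)\delta g\|_2\to0$. Hence
$$\|(1+|x|)(Q-U)\|_2+\|Q-U\|_\infty\to0.$$
Pairing (4.9) with $Q$ gives
$$\|\nabla Q\|_2^2+\|Q\|_2^2+\int(BQ)\bar Q=\beta\|Q\|_{p+1}^{p+1},\qquad \Big|\int(BQ)\bar Q\Big|\le C(\varepsilon+\hbar)(1+\|\nabla Q\|_2).$$
Therefore $\|\nabla Q\|_2^2\to\|U\|_{p+1}^{p+1}-\|U\|_2^2=\|\nabla U\|_2^2$.

Put $\tilde b=\hbar b=-a\beta$, so that $\tilde b\to-i$. Equation (4.9) can be written as
$$a\Delta Q+\tfrac\hbar2x\cdot\nabla Q+(\hbar\alpha-i)Q=\tilde bf(Q).$$
Multiplying by $\bar Q$, integrating, and taking real parts, we obtain
$$\operatorname{Re}\tilde b\,\|Q\|_{p+1}^{p+1}=\hbar\Big(\alpha-\frac d4\Big)\|Q\|_2^2-\varepsilon\|\nabla Q\|_2^2.$$
Since $p<1+4/d$, we have $\alpha>d/4$. Thus there are constants $c_1,c_2>0$ such that
$$\operatorname{Re}\tilde b=(c_1+o(1))\,\hbar-(c_2+o(1))\,\varepsilon.$$

For small $\varepsilon$, the quotient $\operatorname{Re}\tilde b/|\tilde b|$ is negative at $\hbar=\varepsilon^2$ and larger than $\sqrt\varepsilon$ at $\hbar=\varepsilon^{1/3}$. Moreover $\operatorname{Im}\tilde b<0$ throughout. By continuity, every $\varphi\in(0,\pi/2)$ with $\cos\varphi\le\sqrt\varepsilon$ satisfies $\tilde b/|\tilde b|=e^{-i\varphi}$ for some $\hbar$. Multiplying $Q$ by a positive constant normalizes $|b|=1$. This completes the proof of Theorem 1.3. $\square$
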